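\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{The $a$-numbers of curves of a given genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Which integers are $a$-numbers of smooth curves of genus $g$ in odd characteristic $p$? We show that every integer between $C_p$ and $\frac{2p-1}{3p}g-C_p$ occurs, where $C_p$ depends only on $p$. The coefficient $\frac{2p-1}{3p}$ is the one in the upper bound of Booher--Cais for Artin--Schreier covers. Generic covers of ordinary curves do not take us past $g/2$. To go further, we construct special $\Z/p\Z$-covers of an arbitrary curve and give an exact formula for their $a$-numbers. The formula involves Dedekind sums. We show that it imposes no congruence condition, using Ogg's theorem on the cuspidal divisor of $X_0(p)$.
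\end{abstract}

\section{Introduction}

We work over an algebraically closed field $k$ of odd characteristic $p$. All curves are smooth, projective and connected. The \emph{$a$-number} $a(Y)$ of a curve $Y$ is the dimension of the kernel of the Cartier operator on $H^0(Y,\Omega_Y)$. Like the $p$-rank, it lies between $0$ and the genus. Every $p$-rank in this range occurs, by a theorem of Faber--van der Geer \cite{FvdG}. The corresponding problem for the $a$-number is open.

\begin{question}\label{q:main}
For which pairs $(g,a)$ is there a curve over $k$ of genus $g$ and $a$-number $a$?
\end{question}

\noindent This is part of the problem of deciding which Ekedahl--Oort types occur for Jacobians (see \cite{PriesSurvey} and \cite[\S 14]{vdG}). A dimension count is of little help. The locus in $\mathcal{A}_g$ with $a$-number $a$ has codimension $a(a+1)/2$, which exceeds $\dim\mathcal{M}_g$ as soon as $a\geq\sqrt{6g}$. We show that the $a$-numbers in genus $g$ nevertheless fill an interval of length $\theta g-O(1)$. Here and throughout,
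\[
\theta=\frac{2p-1}{3p}.
\]

\subsection{Earlier work}
Some pairs are excluded. Ekedahl \cite{Ekedahl} proved that $a=g$ forces $g\leq p(p-1)/2$, and Re \cite{Re} proved that $g\leq mp+(m+1)p(p-1)/2$ for $m=g-a$. Zhou \cite{Zhou} studies the cases where $m$ is small.

Existence results that hold in all large genera have mostly concerned small $a$. Pries \cite{PriesLarge} treats $a\leq 3$ under various hypotheses. Glass--Pries \cite[\S 5]{GP} use fibre products to reach $a$-number at least $4$, and they point out the difficulty of prescribing both the genus and the $a$-number in this way. More is known for hyperelliptic curves in small characteristic. See Elkin--Pries \cite{EP} for $p=2$, and Garton--Thunder--Weir \cite{GTW} for $p=3$, where the $a$-numbers run up to about $g/3$.

Large $a$-numbers arise from $\Z/p\Z$-covers. Farnell--Pries \cite{FP} computed the $a$-number of a cover of $\mathbb{P}^1$ whose conductors divide $p-1$. In general the ramification does not determine the $a$-number, but Booher--Cais \cite{BC} proved upper and lower bounds. For a fixed base and branch locus, these bounds are asymptotic to $\theta g$ and $\frac{p^2-1}{2p^2}g$. Cais--Ulmer \cite{CU} recently showed that the lower bound is attained over every ordinary base. At the other extreme, the curves $y^p-y=t^d$ have $a$-number $\theta g+O(1)$ (see \cite{BC}). They supply a single $a$-number, in the genera $(p-1)(d-1)/2$ only.

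\subsection{Prescribing the genus and the $a$-number}
Our main result is the following.

\begin{theorem}\label{thm:main}
There is a constant $C_p$ such that, for all integers $g$ and $a$ with
\[
C_p\leq a\leq \frac{2p-1}{3p}\,g-C_p,
\]
there is a curve over $k$ of genus $g$ and $a$-number exactly $a$.
\end{theorem}

\noindent The coefficient is $5/9$ for $p=3$ and $3/5$ for $p=5$, and it tends to $2/3$ with $p$. For the large $a$-numbers we can also prescribe the $p$-rank within a range.

\begin{theorem}\label{thm:prank}
There is a constant $C_p$ with the following property. Let $g,a,\sigma$ be integers and put $b=\theta g-a$. Assume that $b\geq C_p$ and
\[
\frac{12\,b}{p+1}+C_p\ \leq\ \sigma\ \leq\ \frac{2g}{p^2}+\frac{12(p-1)\,b}{p(p+1)}-C_p.
\]
Then there is a curve over $k$ of genus $g$, $a$-number $a$ and $p$-rank $\sigma$.
\end{theorem}

These are existence theorems, and they do not answer Question \ref{q:main} completely. The curves at the top of the range in Theorem \ref{thm:main} are $\Z/p\Z$-covers of curves of bounded genus with boundedly many branch points. For such covers $\theta$ is optimal, by Theorem \ref{thm:BC}. We do not prove that it is optimal among all curves, and we do not treat the finitely many values $a<C_p$.

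\subsection{Outline of the argument}
Fix a curve $X$ and a function $x$ on $X$. We consider covers
\[
y^p-y=A^px+B^p,
\]
where $A$ has large degree and $B$ is a correction term. The Cartier operator of the cover is a polynomial in $A$. Because $A$ has so many zeros, there is no cancellation between its different powers. The kernel therefore splits into spaces of sections of vector bundles on $X$, and Riemann--Roch gives an exact formula for the $a$-number (\S\ref{sec:formula}). Separating the poles of $A$ lowers the $a$-number in steps of $p(p^2-1)/12$ and does not change the genus. To reach the values in between, we vary the ramification of $x$. This changes the $a$-number by Dedekind sums, and in \S\ref{sec:dedekind} we show that the changes have no common factor. In \S\ref{sec:large} we deduce that all $a$-numbers from about $\frac{p-1}{2p}g$ to about $\theta g$ occur. The smaller ones follow quickly from the theorem of Cais--Ulmer (\S\ref{sec:small}).

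Several ingredients come from earlier work. The device of varying the genus of the base, so that the covers reach every genus, was used for Newton polygons by Kramer-Miller \cite{KM}. Booher--Cais \cite{BC} study the kernel of the Cartier operator as a sheaf on the base. Equations such as $y^p-y=t^{pn-1}$, whose right side has a $p$-th power as derivative, are familiar from the work of Tango \cite{Tango} and Raynaud \cite{Raynaud}. The link between Dedekind sums and the cusps of $X_0(p)$ is classical (see \cite{Ogg,Mazur}).

\section{The Cartier operator and $\Z/p\Z$-covers}

\subsection{Conventions}
The $a$-number and the $p$-rank do not change under extension of $k$, so we may make all our choices over $\overline{\mathbb{F}}_p$. Constants implied by $O(1)$ depend only on $p$, unless we say otherwise.

Let $X$ be a curve of genus $h$ with function field $K$. The Cartier operator $\C$ acts additively on rational differentials and commutes with separable pullback. For $c\in K$ and $x\in K\setminus K^p$ it satisfies
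\[
\C(c^p\omega)=c\,\C(\omega),\qquad \C(x^{p-1}dx)=dx,\qquad \C(x^{u-1}dx)=0\ \text{ if } p\nmid u.
\]
If $\omega$ has a pole of order at most $n\geq 0$ at a point, then $\C(\omega)$ has a pole of order at most $\lceil n/p\rceil$ there.

\subsection{Differentials on a cover}
Let $f\in K$ be a nonconstant function whose poles all have order prime to $p$. Let $S$ be its set of poles. Write $d_Q$ for the order of the pole at $Q\in S$, and set $d_Q=0$ for $Q\notin S$. The equation $y^p-y=f$ defines a $\Z/p\Z$-cover $Y\to X$ with branch locus $S$ and \emph{conductors} $d_Q$. For any $\Z/p\Z$-cover with these conductors, the Riemann--Hurwitz and Deuring--Shafarevich formulas give the genus and the $p$-rank:
\begin{align}
g(Y)&=p(h-1)+1+\frac{p-1}{2}\sum_{Q\in S}(d_Q+1),\label{eq:RH}\\
\sigma(Y)&=p\,\sigma(X)+(p-1)(\#S-1).\label{eq:DS}
\end{align}
For $0\leq r\leq p-1$, put $E_r=\sum_Q\lceil rd_Q/p\rceil\, Q$. The next lemma is standard (see \cite[\S 3]{BC}).

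\begin{lemma}\label{lem:basis}
We have $H^0(Y,\Omega_Y)=\bigoplus_{i=0}^{p-1}y^i\,H^0(X,\Omega_X(E_{p-1-i}))$.
\end{lemma}

\begin{proof}
A rational differential on $Y$ is uniquely of the form $\sum_{i=0}^{p-1} y^i\omega_i$, with $\omega_i$ a rational differential on $X$. Away from $S$ the cover is \'etale and the $y^i$ form an integral basis. At the point above $Q\in S$, the order of $y^i\omega_i$ is
\[
p\ord_Q(\omega_i)+(p-1)(d_Q+1)-id_Q.
\]
These orders are distinct modulo $p$, so the sum is regular if and only if each term is. This happens exactly when $\ord_Q(\omega_i)\geq-\lceil (p-1-i)d_Q/p\rceil$ for all $i$.
\end{proof}

\subsection{Known results on the $a$-number of a cover}
The first result explains the constant $\theta$. It is not needed for our proofs.

\begin{theorem}[{Booher--Cais \cite[Theorem 1.1]{BC}}]\label{thm:BC}
A $\Z/p\Z$-cover $Y\to X$ with conductors $d_Q$ satisfies
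\[
a(Y)\leq p\,a(X)+\sum_{Q\in S}\sum_{i=1}^{p-1}\Big(\Big\lfloor\frac{id_Q}{p}\Big\rfloor-(p-i)\Big\lfloor\frac{id_Q}{p^2}\Big\rfloor\Big).
\]
In particular, $a(Y)-\theta g(Y)$ is bounded above in terms of $p$, $h$ and $\#S$.
\end{theorem}

The second result is used only in \S\ref{sec:small}. For $d\geq1$ prime to $p$, define
\[
L(d)=\sum_{i=(p+1)/2}^{p-1}\Big(\Big\lfloor\frac{id}{p}\Big\rfloor-\Big\lfloor\frac{id}{p}-\frac{(p^2-1)d}{2p^2}\Big\rfloor\Big).
\]
This is the lower bound of Booher--Cais for one branch point, in the simplified form of \cite{AMBB}.

\begin{theorem}[Cais--Ulmer \cite{CU}]\label{thm:CU}
Let $X$ be an ordinary curve, let $S\subset X$ be a nonempty finite set, and let $(d_Q)_{Q\in S}$ be positive integers prime to $p$. There is a $\Z/p\Z$-cover $Y\to X$ with branch locus $S$ and conductors $d_Q$ such that $a(Y)=\sum_{Q\in S}L(d_Q)$.
\end{theorem}

\begin{proof}
The case $X=\mathbb{P}^1$ and $S=\{\infty\}$ is \cite[Theorem 1.3]{CU}. As noted in \cite{CU}, the general case follows from it, by the patching theorem \cite[Theorem 3.1]{AMBB}.
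\end{proof}

\section{An exact formula for the $a$-number}\label{sec:formula}

In this section we fix a curve $X$ of genus $h$ and a nonconstant function $x\in K$ whose poles have order prime to $p$. Let $G$ be the divisor of poles of $x$. For $Q\in X$, put
\[
e_Q=\ord_Q(dx)+1.
\]
This is the least exponent prime to $p$ in the Laurent expansion of $x$ at $Q$. Thus $e_Q=-d$ at a pole of order $d$, we have $e_Q\geq1$ at all other points, and $e_Q=1$ for almost all $Q$.

\begin{definition}
For integers $d\geq 0$ and $e$, let
\[
\Lambda(d,e)=\sum_{1\leq u\leq r\leq p-1}\Big\lfloor\frac{\lceil rd/p\rceil+ue-1}{p}\Big\rfloor .
\]
For $n\geq 1$, let $\alpha(n)=\Lambda(pn-1,1)$. Writing $G=\sum_Q G_Q\,Q$, we attach two integers to $x$:
\begin{align*}
\gamma(x)&=p(h-1)+1+\frac{p-1}{2}\sum_{Q\in\supp G}(G_Q+1),\\
c(x)&=\frac{p(p-1)}{2}(1-h)+\sum_{Q\in X}\Lambda(G_Q,e_Q).
\end{align*}
The last sum is finite because $\Lambda(0,1)=0$.
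\end{definition}

\begin{theorem}\label{thm:formula}
Fix a point $Q_0$ with $e_{Q_0}=1$. There is an integer $n_0=n_0(X,x,Q_0)\geq1$ with the following property. Let $D=\sum n_QQ$ be an effective divisor, supported on points with $e_Q=1$, such that $n_{Q_0}\geq n_0$. Then there is a $\Z/p\Z$-cover $Y\to X$ with branch locus $\supp(G+D)$ such that
\[
g(Y)=\gamma(x)+\frac{p(p-1)}{2}\deg D,\qquad
a(Y)=c(x)+\sum_{Q\in\supp D}\alpha(n_Q).
\]
\end{theorem}

\noindent Note that $X$ need not be ordinary, and that $n_0$ does not depend on the number of points in $D$.

We first introduce the vector bundles that appear in the proof. For $0\leq r\leq p-1$, let
\[
V_r=K^p\,dx+K^px\,dx+\dots+K^px^{r-1}dx,
\]
so that $V_0=0$. Any rational differential can be written uniquely as $\omega=\sum_{u=1}^{p}c_u^px^{u-1}dx$, and then $\C(x^j\omega)=c_{p-j}\,dx$ for $0\leq j\leq p-1$. Hence
\begin{equation}\label{eq:Vr}
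\omega\in V_{p-1-i}\iff \C(x^j\omega)=0\ \text{ for all } 0\leq j\leq i.
\end{equation}
For a divisor $E$, let $\K_r(E)$ be the sheaf of sections of $\Omega_X(E)$ that lie in $V_r$. We let a local function $c$ act on it as multiplication by $c^p$. Then $\K_r(E)$ is a subbundle of rank $r$ of $F_*\Omega_X(E)$, where $F$ is the absolute Frobenius. Since $k$ is perfect, this twist of the module structure does not affect dimensions over $k$.

\begin{lemma}\label{lem:degree}
If $E=\sum m_QQ$, then
\[
\deg\K_r(E)=\sum_{Q\in X}\sum_{u=1}^{r}\Big\lfloor\frac{m_Q+ue_Q-1}{p}\Big\rfloor.
\]
\end{lemma}

\begin{proof}
We compute the divisor of the rational section $s=dx\wedge x\,dx\wedge\dots\wedge x^{r-1}dx$ of $\det\K_r(E)$. Fix $Q$. The finitely many terms of the Laurent expansion of $x$ with exponent less than $e_Q$ add up to a $p$-th power. Subtracting it from $x$ gives a function $x_Q$ of order $e_Q$. The forms $x_Q^{u-1}dx$, for $1\leq u\leq r$, are a basis of $V_r$. They differ from the forms $x^{u-1}dx$ by a unipotent matrix, so their wedge product is again $s$. Their orders $ue_Q-1$ are distinct modulo $p$. Therefore $\sum c_u^px_Q^{u-1}dx$ lies in the stalk of $\K_r(E)$ at $Q$ if and only if each term does, that is, if and only if
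\[
\ord_Q(c_u)\geq-\Big\lfloor\frac{m_Q+ue_Q-1}{p}\Big\rfloor\qquad(1\leq u\leq r).
\]
So $\ord_Q(s)$ is the inner sum in the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Choose $n_0\geq 2h+1$ so large that
\begin{equation}\label{eq:n0}
\lfloor n_0/p\rfloor>2h-2+\deg G
\quad\text{and}\quad
H^1\big(X,\K_r(0)\otimes\OO_X(\lfloor n_0/p\rfloor Q_0)\big)=0
\end{equation}
for $1\leq r\leq p-1$. This is possible by Serre vanishing.

\medskip\noindent\emph{Step 1: the cover.}
As $\deg D\geq 2h$, the system $|D|$ has no base points. So there is a function $A$ whose divisor of poles is exactly $D$ and which is nonzero at each point of $G$. Its divisor of zeros $Z$ has degree $\deg D$ and is disjoint from $G+D$. As $\deg(D-D_{\mathrm{red}})>2h-2$, we may prescribe the leading coefficients of a section of $\OO_X(D)$ at all points of $D$. Choose $B\in H^0(X,\OO_X(D))$ such that $B+x(Q)^{1/p}A$ has a pole of order less than $n_Q$ at each $Q\in\supp D$. Put
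\[
f=A^px+B^p.
\]
At $Q\in\supp D$ we have
\[
f=A^p\,(x-x(Q))+\big(B+x(Q)^{1/p}A\big)^p,
\]
and $x-x(Q)$ is a uniformizer. Thus $f$ has a pole of order $d_Q=pn_Q-1$. At $Q\in\supp G$ it has a pole of order $d_Q=G_Q$, and it has no other poles. Let $Y$ be the cover $y^p-y=f$. Its genus is as claimed, by \eqref{eq:RH}.

\medskip\noindent\emph{Step 2: the kernel of the Cartier operator.}
Put $z=y-B$. The equation of $Y$ becomes $y=z^p-A^px$. Let $\omega=\sum_{i=0}^{p-1}y^i\omega_i$ be a regular differential on $Y$, and put $w_{i,j}=\C(x^j\omega_i)$ for $0\leq j\leq i$. The binomial theorem gives
\[
\C(\omega)=\sum_{0\leq j\leq i\leq p-1}\binom{i}{j}z^{i-j}(-A)^j\,w_{i,j}.
\]
The powers $1,z,\dots,z^{p-1}$ are linearly independent over $K$. So $\C(\omega)=0$ if and only if
\begin{equation}\label{eq:system}
\sum_{j=0}^{p-1-\nu}\binom{\nu+j}{j}(-A)^j\,w_{\nu+j,j}=0\qquad(0\leq\nu\leq p-1).
\end{equation}
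None of these binomial coefficients is divisible by $p$.

We claim that \eqref{eq:system} forces every $w_{i,j}$ to vanish. By Lemma \ref{lem:basis}, the poles of $\omega_i$ are bounded by $G+(p-1)D$. Those of $x^j\omega_i$ are then bounded by $pG+(p-1)D$. Hence
\[
w_{i,j}\in H^0(X,\Omega_X(G+D')),\qquad D'=\sum_Q\big(n_Q-\lfloor n_Q/p\rfloor\big)Q.
\]
Suppose that one of the equations \eqref{eq:system} has a nonzero term, and take the least $j$ with $w_{\nu+j,j}\neq0$. After dividing by $A^j$, the equation expresses $w_{\nu+j,j}$ as $A$ times a differential that is regular along $Z$. So $w_{\nu+j,j}$ is a nonzero section of $\Omega_X(G+D'-Z)$. This line bundle has degree
\[
2h-2+\deg G-\sum_Q\lfloor n_Q/p\rfloor,
\]
which is negative by \eqref{eq:n0}. The claim follows. Together with \eqref{eq:Vr} and Lemma \ref{lem:basis}, it shows that the kernel of $\C$ on $H^0(Y,\Omega_Y)$ is
\[
\bigoplus_{r=1}^{p-1}y^{p-1-r}\,H^0(X,\K_r(E_r)).
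\]

\medskip\noindent\emph{Step 3: the dimension.}
For $1\leq r\leq p-1$, the effective divisor $E_r$ has multiplicity $rn_{Q_0}\geq n_0$ at $Q_0$. So $\K_r(E_r)$ contains $\K_r(0)\otimes\OO_X(\lfloor n_0/p\rfloor Q_0)$ with torsion quotient, and its $H^1$ vanishes by \eqref{eq:n0}. Riemann--Roch and Lemma \ref{lem:degree} now give
\[
a(Y)=\sum_{r=1}^{p-1}\big(r(1-h)+\deg\K_r(E_r)\big)=\frac{p(p-1)}{2}(1-h)+\sum_{Q\in X}\Lambda(d_Q,e_Q).
\]
A point of $D$ contributes $\alpha(n_Q)$ to this sum and $0$ to $c(x)$. Any other point makes the same contribution to both.
\end{proof}

We will need two values of $\alpha$. Since $\lceil r(pn-1)/p\rceil=rn$, we have $\alpha(n)=\sum_{u\leq r}\lfloor(rn+u-1)/p\rfloor$. It follows that
\begin{equation}\label{eq:alpha}
\alpha(1)=\sum_{p/2<r<p}(2r-p)=\frac{(p-1)^2}{4},\qquad
\alpha(n+p)-\alpha(n)=\sum_{r=1}^{p-1}r^2=\frac{p(p-1)(2p-1)}{6}.
\end{equation}

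\begin{example}
Let $p=3$ and let $x$ be a coordinate on $X=\mathbb{P}^1$. Then $\gamma(x)=c(x)=0$. The cover attached to $D$ has genus $3\deg D$ and $a$-number
\[
\sum_Q\Big(\Big\lfloor\frac{n_Q}{3}\Big\rfloor+\Big\lfloor\frac{2n_Q}{3}\Big\rfloor+\Big\lfloor\frac{2n_Q+1}{3}\Big\rfloor\Big).
\]
This is about $5g/9$ if $D$ is concentrated at $Q_0$, and about $g/3$ if $D$ is nearly reduced.
\end{example}

\section{Varying the ramification of $x$}\label{sec:dedekind}

For fixed $x$, the pairs $(g,a)$ given by Theorem \ref{thm:formula} satisfy congruence conditions. In this section we remove them by varying $X$ and $x$.

\subsection{Dedekind sums}
Let $e\geq1$ be prime to $p$. A point with $e_Q=e$ contributes
\[
\lambda(e):=\Lambda(0,e)=\sum_{u=1}^{p-1}(p-u)\Big\lfloor\frac{ue}{p}\Big\rfloor
\]
to $c(x)$. Merging $e-1$ simple zeros of $dx$ into one zero therefore changes $c(x)$ by
\[
\delta(e)=\lambda(e)-(e-1)\lambda(2).
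\]

\begin{proposition}\label{prop:gcd}
The integers $\delta(e)$, for $e\geq1$ prime to $p$, have no common prime factor.
\end{proposition}

The main case rests on the following lemma. Write $((t))=t-\lfloor t\rfloor-\frac12$ for $t\notin\Z$, and let
\[
s(e,p)=\sum_{u=1}^{p-1}\Big(\!\Big(\frac{u}{p}\Big)\!\Big)\Big(\!\Big(\frac{ue}{p}\Big)\!\Big)
\]
be the Dedekind sum. Substituting $\lfloor ue/p\rfloor=ue/p-\frac12-((ue/p))$ in the definition of $\lambda(e)$, and using $\sum_u((ue/p))=0$, we get
\begin{equation}\label{eq:dedekind}
12p\,s(e,p)=12\lambda(e)-2e(p^2-1)+3p(p-1).
\end{equation}

\begin{lemma}\label{lem:ogg}
Assume $p\geq5$. Let $m$ be a positive divisor of $p-1$ that divides the integer $12p\,s(e,p)$ for every $e$ prime to $p$. Then $m$ divides $12$.
\end{lemma}

\begin{proof}
Let $\eta$ be the Dedekind eta function and let $\Delta=\eta^{24}$. The function $\Delta(p\tau)/\Delta(\tau)$ is a rational function on the complex modular curve $X_0(p)$, with divisor $(p-1)((\infty)-(0))$. On the upper half plane it has the logarithm $\Phi(\tau)=24(\log\eta(p\tau)-\log\eta(\tau))$. The formula
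\[
\Phi(U\tau)-\Phi(\tau)=2\pi i\,\psi(U)
\]
therefore defines a homomorphism $\psi\colon\Gamma_0(p)\to\Z$. For $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ we have $\psi(T)=p-1$.

Dedekind's transformation law (see \cite{RG}) states that, for $\left(\begin{smallmatrix}u&v\\w&e\end{smallmatrix}\right)\in\mathrm{SL}_2(\Z)$ with $w>0$,
\[
\log\eta\Big(\frac{u\tau+v}{w\tau+e}\Big)=\log\eta(\tau)+\frac12\log\frac{w\tau+e}{i}+\pi i\Big(\frac{u+e}{12w}-s(e,w)\Big),
\]
where $s(e,1)=0$. Apply it to $U=\left(\begin{smallmatrix}u&v\\p&e\end{smallmatrix}\right)$ at $\tau$ and to $\left(\begin{smallmatrix}u&pv\\1&e\end{smallmatrix}\right)$ at $p\tau$. We obtain
\[
p\,\psi(U)=(p-1)(u+e)+12p\,s(e,p).
\]
So $m$ divides $\psi(U)$ whenever $U$ has lower left entry $p$.

These matrices, together with $T$ and $-1$, generate $\Gamma_0(p)$. Indeed, take an element with bottom row $(pw,e')$. The claim is clear if $|w|\leq1$. If $|w|>1$, then $-e'/w$ is not an integer, and one of the two integers adjacent to it is prime to $p$. Call it $u$. Multiplying on the right by a matrix with first column $(u,p)$ replaces $w$ by $uw+e'$, which is smaller in absolute value. We conclude by induction.

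Thus $\psi$ takes values in $m\Z$, and $\exp(\Phi/m)$ is a rational function on $X_0(p)$ with divisor $\frac{p-1}{m}((\infty)-(0))$. By Ogg's theorem \cite{Ogg}, the class of $(\infty)-(0)$ has order exactly $(p-1)/\gcd(p-1,12)$. Hence $m$ divides $12$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gcd}]
Directly from the definition,
\[
\lambda(2)=\frac{p^2-1}{8},\qquad \lambda(p-1)=\binom p3,\qquad\lambda(p+1)=\frac{p(p^2-1)}{6}.
\]
So $\delta(p+1)=p(p^2-1)/24$. For $p=3$ this equals $1$. Assume from now on that $p\geq5$, and suppose that a prime $\ell$ divides every $\delta(e)$.

We have $\lambda(e)\equiv\sum_{u\text{ even}}\lfloor ue/p\rfloor \bmod 2$. By Eisenstein's lemma, $(-1)^{\lambda(e)}$ is the Legendre symbol $(\frac ep)$. Thus $\delta(e)$ is odd if $e$ is an odd quadratic nonresidue, and so $\ell\neq2$. Next, $\delta(p-1)=\binom p3-(p-2)(p^2-1)/8$ is prime to $p$, so $\ell\neq p$.

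It follows that $\ell$ is an odd prime dividing $(p^2-1)/24$. Then $\ell$ divides $\lambda(2)$, and hence every $\lambda(e)$. Put $m=\ell$ if $\ell\geq5$, and $m=9$ if $\ell=3$. In both cases $p\equiv\pm1\bmod m$. If $p\equiv-1\bmod m$, then $\lambda(p-1)=p(p-1)(p-2)/6$ is prime to $\ell$, a contradiction. If $p\equiv1\bmod m$, then $m$ divides each term on the right side of \eqref{eq:dedekind}. Lemma \ref{lem:ogg} gives $m\mid12$, which is again a contradiction.
\end{proof}

\subsection{Functions with prescribed ramification}

\begin{lemma}\label{lem:function}
Let $X$ be a curve of genus $h$. Let $d_1,d_2,e_1,\dots,e_t$ be positive integers prime to $p$ with $d_1+d_2-\sum e_i\geq2h+2$. Then there is a function $x$ on $X$ with exactly two poles, of orders $d_1$ and $d_2$, such that
\[
c(x)=c_0(h,d_1,d_2)+\sum_{i=1}^t\delta(e_i).
\]
Here $c_0(h,d_1,d_2)$ depends only on $p$, $h$, $d_1$ and $d_2$.
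\end{lemma}

\begin{proof}
Choose distinct points $P_1,P_2,R_1,\dots,R_t$, and let $x$ be a general element of
\[
W=H^0\Big(X,\OO_X\big(d_1P_1+d_2P_2-\sum e_iR_i\big)\Big).
\]
This linear system has no base points. So $x$ has a pole of order $d_j$ at $P_j$, and $e_{R_i}=e_i$. At any other point $Q$, the map $W\to\OO_{X,Q}/\mathfrak m_Q^3$ is surjective by Riemann--Roch. Since $p$ is odd, $e_Q>2$ only if the linear and quadratic Taylor coefficients of $x$ both vanish. This is a condition of codimension two on $W$, and $Q$ moves on a curve. So a general $x$ has $e_Q\leq2$ at all such points. As $dx$ has degree $2h-2$, exactly $2h+d_1+d_2-\sum(e_i-1)$ of them have $e_Q=2$. The lemma follows, with
\[
c_0=\frac{p(p-1)}2(1-h)+\Lambda(d_1,-d_1)+\Lambda(d_2,-d_2)+(2h+d_1+d_2)\lambda(2).\qedhere
\]
\end{proof}

From now on we write
\[
H=\frac{p(p-1)}{2},\qquad M=\frac{p(p^2-1)}{12}.
\]

\begin{corollary}\label{cor:finite}
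Every residue class modulo $H$ contains an integer $\gamma$ with the following property. For all $\bar c\in\Z/M\Z$ and $\bar\sigma\in\Z/(p-1)\Z$, there is a curve $X$ and a function $x$ on $X$ with exactly two poles, both of order prime to $p$, such that
\[
\gamma(x)=\gamma,\qquad c(x)\equiv\bar c \bmod M,\qquad \sigma(X)\equiv\bar\sigma\bmod (p-1).
\]
\end{corollary}

\begin{proof}
By Proposition \ref{prop:gcd}, each class in $\Z/M\Z$ is of the form $\sum\delta(e_i)$ for some finite list $(e_i)$, with repetitions allowed. Fix one list for each class. Put
\[
\gamma=p(h-1)+1+\frac{p-1}{2}(d_1+d_2+2).
\]
We have $\gamma\equiv h\bmod\frac{p-1}{2}$, so we can choose $h\geq p$ for which $\gamma$ has the required residue modulo $\frac{p-1}{2}$. The required residue of $\gamma$ modulo $p$ determines $d_1+d_2$ modulo $p$. For a suitable $d_2\in\{1,2\}$, the resulting class of $d_1$ is nonzero. Take $d_1$ in this class and so large that Lemma \ref{lem:function} applies to all of our lists. As the list varies, $c(x)$ runs through $\Z/M\Z$, while $\gamma(x)=\gamma$. This works on any curve $X$ of genus $h$, and every $p$-rank between $0$ and $h$ occurs for such a curve \cite[Theorem 2.3]{FvdG}.
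\end{proof}

\section{Large $a$-numbers}\label{sec:large}

For each class modulo $H$, fix an integer $\gamma$ as in Corollary \ref{cor:finite}. For each $\bar c$ and $\bar\sigma$, fix a corresponding pair $(X,x)$ and a point $Q_0$ with $e_{Q_0}=1$. This is a finite collection of data, depending only on $p$. Let $n_0$ be large enough that Theorem \ref{thm:formula} holds for all of them.

\begin{theorem}\label{thm:large}
There is a constant $C$, depending only on $p$, such that every pair of integers $(g,a)$ with
\[
\frac{p-1}{2p}\,g+C\leq a\leq\theta g-C
\]
is realized by a curve.
\end{theorem}

\begin{proof}
If $C$ is large, then so is $g$. Let $\gamma$ be the chosen integer congruent to $g$ modulo $H$, and put $N=(g-\gamma)/H$. Select $(X,x,Q_0)$ in our collection with $\gamma(x)=\gamma$ and $c(x)\equiv a-\alpha(N)\bmod M$. Define the integer
\[
m=\frac{c(x)+\alpha(N)-a}{M}.
\]
By \eqref{eq:alpha} we have $\alpha(N)=\frac{(p-1)(2p-1)}{6}N+O(1)=\theta g+O(1)$. Since $M/(pH)=\frac{p+1}{6p}=\theta-\frac{p-1}{2p}$, it follows that
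\begin{equation}\label{eq:m}
m=\frac{\theta g-a}{M}+O(1),\qquad
N-pm=\frac pM\Big(a-\frac{p-1}{2p}\,g\Big)+O(1).
\end{equation}
For $C$ large, we thus have $m\geq0$ and $N-pm\geq n_0$. Choose distinct points $Q_1,\dots,Q_{pm}$, different from $Q_0$, with $e_{Q_i}=1$. Apply Theorem \ref{thm:formula} to
\[
D=(N-pm)Q_0+Q_1+\dots+Q_{pm}.
\]
The resulting curve $Y$ has genus $\gamma+HN=g$. By \eqref{eq:alpha},
\begin{align*}
a(Y)&=c(x)+\alpha(N-pm)+pm\,\alpha(1)\\
&=c(x)+\alpha(N)-m\Big(\frac{p(p-1)(2p-1)}{6}-\frac{p(p-1)^2}{4}\Big)\\
&=c(x)+\alpha(N)-mM=a.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prank}]
The hypotheses force $g$ to be large when $C_p$ is large. Choose $N$, $(X,x,Q_0)$ and $m$ as in the previous proof, requiring in addition that $\sigma(X)\equiv\sigma\bmod(p-1)$. By \eqref{eq:m} we have $m=b/M+O(1)$, so $m\geq0$. Define an integer $m'$ by
\[
\sigma=p\,\sigma(X)+(p-1)(2+pm+m').
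\]
Using $N=g/H+O(1)$, we find
\begin{align*}
(p-1)m'&=\sigma-\frac{12\,b}{p+1}+O(1),\\
\frac{p-1}{p}\,(N-pm-pm')&=\frac{2g}{p^2}+\frac{12(p-1)\,b}{p(p+1)}-\sigma+O(1).
\end{align*}
For $C_p$ large, we get $m'\geq0$ and $N-pm-pm'\geq n_0$. Let $D$ consist of $Q_0$ with multiplicity $N-pm-pm'$, of $pm$ points with multiplicity $1$, and of $m'$ points with multiplicity $p$, all with $e_Q=1$. We have $\alpha(p)=\sum_{r=1}^{p-1}r^2$, so $\alpha(n+p)=\alpha(n)+\alpha(p)$. The cover given by Theorem \ref{thm:formula} therefore has genus $g$ and $a$-number $a$, by the same computation as before. It has $3+pm+m'$ branch points, so its $p$-rank is $\sigma$ by \eqref{eq:DS}.
\end{proof}

\section{Smaller $a$-numbers}\label{sec:small}

Put $\rho=\frac{p^2-1}{2p^2}$. The range below $\rho g$ is covered by Theorem \ref{thm:CU}, with a suitable choice of conductors.

\begin{proposition}\label{prop:small}
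There is a constant $C$, depending only on $p$, such that every pair of integers $(g,a)$ with $C\leq a\leq\rho g-C$ is realized by a curve.
\end{proposition}

\begin{proof}
From the definition, $L(1)=0$ and $L(d+p^2)=L(d)+\frac{(p-1)(p^2-1)}{4}$. For $d=2pt+2$, the definition becomes
\[
L(d)=\frac{(p-1)d}{4}-\sum_{i=(p+1)/2}^{p-1}\Big\lfloor\frac{2i-p+t}{p}+\frac1{p^2}\Big\rfloor .
\]
Taking $t=0$ and $t=2$ gives
\[
L(2)=\frac{p-1}{2},\qquad L(4p+2)=(2p+1)\frac{p-1}{2}-1.
\]
So every large $a$ can be written as
\[
a=j\,L(4p+2)+i\,L(2)+L(2+np^2),
\]
with $0\leq j<\frac{p-1}{2}$, $0\leq i<\frac{p^2-1}{2}$ and $n\geq0$.

Let $h,m\geq0$, and let $X$ be an ordinary curve of genus $h$. Theorem \ref{thm:CU} gives a cover of $X$ with $a$-number $a$ that has $j$ branch points of conductor $4p+2$, $i$ of conductor $2$, one of conductor $2+np^2$, and $m$ of conductor $1$. By \eqref{eq:RH} its genus is $g_0+ph+(p-1)m$, where $g_0$ does not depend on $h$ or $m$ and
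\[
g_0=\frac{p^2(p-1)}{2}\,n+O(1)=\frac a\rho+O(1).
\]
If $C$ is large, then $g-g_0\geq p(p-1)$. Hence $g-g_0=ph+(p-1)m$ for some $h,m\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $\rho>\frac{p-1}{2p}$. So the ranges of $a$ in Proposition \ref{prop:small} and Theorem \ref{thm:large} overlap once $g$ is large. Choose $C_p$ larger than the constants in both results, and so large that the statement is empty for the remaining genera.
\end{proof}

We close with the part of Question \ref{q:main} that our construction cannot address.

\begin{question}
Does every curve of genus $g$ in characteristic $p$ have $a$-number at most $\theta g+O(1)$?
\end{question}

\noindent If so, Theorem \ref{thm:main} describes the set of $a$-numbers in each genus up to a bounded number of values.

\end{document}
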